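# Parallel Strassen multiplication with optimal latency, and a sharp rank inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballard, Demmel, Holtz, Lipshitz and Schwartz [1] showed that their algorithm CAPS has optimal bandwidth cost, and latency cost within a factor $\log P$ of optimal, among parallel executions of Strassen's computation graph. We close the latency gap with a better algorithm and a matching lower bound. We prove optimality in a larger class: programs that form Strassen's products, however they compute the operands. With ample memory we also determine the optimal leading constant of the bandwidth cost of bilinear programs, which is half that of CAPS. The lower bounds rest on a new sharp inequality of Loomis–Whitney type.

## 1. Model, previous work and results

### Model

There are $P$ processors with $M$ words of memory each. Local computation alternates with *rounds*, in which each processor sends at most one message and receives at most one. The costs are:

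- $L$, the number of rounds;
- $W$, the sum over rounds of the longest message length;
- $F$, the sum over computation phases of the largest number of arithmetic operations done by a processor.

Our upper bounds hold for the critical-path costs of [1], up to constant factors. The lower bounds transfer too. Those on $W$ bound the traffic of a single processor, and an execution with at most $L$ messages on every dependency chain can be arranged in $L$ rounds.

A *scheme* is a bilinear algorithm that multiplies $b\times b$ matrices with $q>b^2$ multiplications. Put $\omega=\log_b q$. Strassen's scheme has $b=2$ and $q=7$. Throughout, $n=b^d$, and $T=\Theta(n^\omega)$ is the operation count of the sequential recursive algorithm. Define

$$
\Lambda=\frac{n^\omega}{PM^{\omega/2}},\qquad H=\frac{n^2}{P^{2/\omega}}.
$$

### Best previous results

This account is from memory, as I could not search the literature. The proofs of Theorems 1–4 do not depend on the cited results.

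**Algorithms.** For $P$ a power of 7 and $n^2\ge P^{1+2/\omega}$, CAPS achieves

$$
F=O(n^\omega/P),\qquad W=O(\Lambda M+H),\qquad L=O((\Lambda+1)\log P).
$$

I know of no better latency bound. McColl and Tiskin [2] had obtained this bandwidth in the BSP model, which counts supersteps rather than messages. Tang and Gao [3] balance the arithmetic almost exactly for arbitrary $P$ by pruning the recursion tree.

**Lower bounds for the recursive computation graph.** The bounds $W=\Omega(\Lambda M+H)$ and $L=\Omega(\Lambda+1)$ are from [4, 5]. Scott, Holtz and Schwartz [6] treated more schemes. Bilardi and De Stefani [7] and Nissim and Schwartz [8] allowed recomputation. These results require the additions to follow the recursion.

**Lower bounds for arbitrary additions.** In the rank framework of Solomonik, Demmel and Hoefler [9], Ju, Zhang and Solomonik [10] dropped that requirement, but obtained weaker exponents. Their bounds have $(n^\omega/P)^{\log_3 2}$ in place of $H=(n^\omega/P)^{\log_7 4}$, and $M^{\log_2 3}$ in place of $M^{\omega/2}$.

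**Constants.** The sharp memory-independent constant is known for classical multiplication [11]. For Strassen's algorithm, the optimal constant is posed as an open problem in [1], and I know of no solution.

### New results

**Theorem 1 (algorithm).** For every scheme there is a constant $C$ with the following property. For every integer $2\le P\le n^2$ and every $M\ge C(n^2/P+\log P)$, two $n\times n$ matrices can be multiplied with

$$
F\le \frac TP+O(\Lambda M+H),\qquad W=O(\Lambda M+H),\qquad L=O(\Lambda+\log P).
$$

The inputs and output are evenly distributed. The algorithm performs exactly the operations of the sequential algorithm, each once.

Thus the multiplicative $\log P$ becomes additive. For example, when $M=\Theta(n^2/P)$, the latency falls from $P^{\omega/2-1}\log P$ to $P^{\omega/2-1}$. The relative arithmetic overhead is $O(\min(M,H)^{1-\omega/2})$, so $F=(1+o(1))T/P$ as $n\to\infty$, uniformly in $P$ and $M$.

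The other theorems concern Strassen's scheme $AB=\sum_{i=1}^7u_i(A)v_i(B)w_i$, over any field $K$. Here $E_{jk}$ denotes a matrix unit.

| $i$ | $u_i$ | $v_i$ | $w_i$ |
|---|---|---|---|
| 1 | $A_{11}+A_{22}$ | $B_{11}+B_{22}$ | $E_{11}+E_{22}$ |
| 2 | $A_{21}+A_{22}$ | $B_{11}$ | $E_{21}-E_{22}$ |
| 3 | $A_{11}$ | $B_{12}-B_{22}$ | $E_{12}+E_{22}$ |
| 4 | $A_{22}$ | $B_{21}-B_{11}$ | $E_{11}+E_{21}$ |
| 5 | $A_{11}+A_{12}$ | $B_{22}$ | $E_{12}-E_{11}$ |
| 6 | $A_{21}-A_{11}$ | $B_{11}+B_{12}$ | $E_{22}$ |
| 7 | $A_{12}-A_{22}$ | $B_{21}+B_{22}$ | $E_{11}$ |

The $n^\omega=7^d$ scalar products of the recursion are $u_I(A)v_I(B)$ for $I\in[7]^d$. Here $u_I=u_{i_1}\otimes\dots\otimes u_{i_d}$, and $v_I,w_I$ are defined likewise. For $S\subseteq[7]^d$, let $r_A(S),r_B(S),r_C(S)$ be the ranks of the families $(u_I),(v_I),(w_I)$ with $I\in S$.

**Theorem 2 (rank inequality).** Every $S\subseteq[7]^d$ satisfies

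$$
|S|\le\big(r_A(S)\,r_B(S)\big)^{\omega/4}.
$$

The same holds for the other two pairs of ranks.

Equality holds for the products of any recursive subproblem. Using two ranks together is essential: $S=\{1,3,4\}^d$ has $r_A(S)=|S|^{\log_3 2}$, so the exponent of [10] cannot be improved one operand at a time.

Treat the entries of $A$ and $B$ as indeterminates. Consider straight-line parallel programs using $+,-,\times,\div$ and constants from $K$. A processor *performs* $I$ if it multiplies nonzero scalar multiples of $u_I(A)$ and $v_I(B)$. A program is *Strassen-based* if every $I$ is performed at least once. This allows arbitrary circuits for the operands, recomputation, and initial words that are arbitrary rational functions of the input.

For $\kappa\ge1$, call a program *$\kappa$-balanced* if at least one of the following holds:

1. Each processor starts with at most $\kappa n^2/P$ words.
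2. There are at most $\kappa n^2$ initial words in total, and no processor performs more than $\kappa n^\omega/P$ products.

Some such condition is needed to exclude one processor holding and computing everything.

**Theorem 3 (lower bounds).** For fixed $\kappa$ and all $P\ge P_0(\kappa)$, every $\kappa$-balanced Strassen-based program has

$$
F\ge n^\omega/P,\qquad W=\Omega(\Lambda M+H),\qquad L=\Omega(\Lambda+\log P).
$$

**Hence the algorithm of Theorem 1 is simultaneously optimal in all three costs, with no logarithmic gap.**

Call a Strassen-based program *bilinear* if it starts with one copy of each input entry, performs each product once, and outputs the entries of $AB$, and if all its other operations are linear combinations of words of one type. The three types are linear forms in $A$, linear forms in $B$, and combinations of products. CAPS is bilinear.

**Theorem 4 (leading constant).**

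(a) If no processor of a bilinear program performs more than $\kappa n^\omega/P$ products, then $W\ge3\kappa^{2/\omega-1}H-3n^2/P$.

(b) Let $P=7^k\le n^2$ and $M\ge C'H$, for a suitable constant $C'$. There is a bilinear program with $\kappa=1$ in (a) for which, as $P\to\infty$,

$$
W=(3+o(1))H,\qquad L=O(\log P),\qquad F\le T/P+O(H).
$$

In our accounting CAPS has $W=6H-6n^2/P$. The source counts sends and receives separately, which doubles both constants.

## 2. The algorithm: proof of Theorem 1

We use the breadth-first and depth-first steps of [1], in a different order. The source mentions interleaving them, but only for constant-factor gains. We show that a suitable interleaving makes both the memory use and the message count geometric sums.

Put $m=b^2$. Constants in this section depend only on the scheme. If every processor has $O(1)$ messages to send and receive, greedy edge colouring delivers them in $O(1)$ rounds.

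### 2.1 One recursion step

Number matrix entries recursively: entry $y$ of block $a$, where $0\le a<m$, gets number $my+a$. A recursion step then consists of constant-size *gadgets*. Gadget $y$ maps entries $my,\dots,my+m-1$ of the operands to entry $y$ of the operands of all $q$ children. Decoding the children's results has the reverse pattern.

A matrix with $z$ entries is *laid out* on a group of $g$ processors if entry $x$ is on processor $\lfloor xg/z\rfloor$ of the group. Each processor then holds an interval of at most $\lceil z/g\rceil$ entries. We allow $z<g$.

There are two kinds of step.

- A **D-step** lays out all children on the same group and solves them in sequence.
- A **B-step**, which requires $q\mid g$, lays them out on $q$ disjoint subgroups of size $g/q$ and solves them in parallel.

**Lemma 5.** Excluding the solution of the children, either step takes $O(1)$ rounds and $O(z/g+1)$ words, operations and memory per processor.

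*Proof.* Assign gadget $y$ to the owner $\pi(y)=\lfloor myg/z\rfloor$ of its first input. A processor holds an interval, so it holds inputs of at most one gadget assigned elsewhere, and at most one of its own gadgets lacks inputs. Thus $O(1)$ messages of constant size per processor complete all gadgets.

After the gadgets are evaluated, entry $y$ of each child is on processor $\pi(y)$. This is the layout needed for a D-step.

For a B-step, entry $y$ of child $i$ must move to processor

$$
\left\lfloor \frac{y(g/q)}{z/m}\right\rfloor=\left\lfloor\frac{\pi(y)}q\right\rfloor
$$

of subgroup $i$. Each processor sends and receives at most $q$ messages, each of length $O(z/g+1)$. Decoding reverses these communications. ∎

### 2.2 Sharing the bottom of the recursion

Let $Q=q^k$ satisfy $Q\le P<qQ$. A problem of *height* $h$ has $m^h$ entries per matrix, and its recursion tree has $q^h$ leaves. Sequentially it needs $O(m^h)$ memory and $T_h=qT_{h-1}+\Theta(m^h)$ operations. Hence $T_h/q^h$ is nondecreasing and bounded.

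The next lemma prunes the recursion tree, as in [3], using only a constant number of rounds.

**Lemma 6.** Suppose $Q$ processors each own one problem of height $h$. The $P$ processors can solve these problems and return the results to their owners in $O(1)$ rounds. Each processor uses $O(m^h)$ words of communication and memory, and at most $QT_h/P+O(m^h)$ operations.

*Proof.* Number the leaves of the $Q$ trees from left to right. Assign leaf $x$ to processor $\lfloor xP/(Qq^h)\rfloor$. Each processor gets an interval of at most $\lceil Qq^h/P\rceil\le q^h$ leaves, which meets at most two trees. Each tree meets at most $q+1$ intervals.

Call a node *mixed* if its leaves are assigned to more than one processor. A tree contains at most $q$ boundaries between intervals, so it has at most $q$ mixed nodes at each height. Ancestors of mixed nodes are mixed.

The owner of a tree performs the encoding at all its mixed nodes. This takes $\sum_{e\le h}O(qm^e)=O(m^h)$ operations and memory. Every maximal unmixed node is the root or a child of a mixed node. So the owner now has the operands of all these nodes, $O(m^h)$ words in total.

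The owner sends each assigned processor its share in one message. That processor solves its subproblems sequentially and returns the results in one message. The owner then decodes at the mixed nodes.

A subtree of height $e\le h$ costs $T_e/q^e\le T_h/q^h$ operations per leaf. The sequential solves therefore cost each processor at most

$$
(Qq^h/P+1)\,T_h/q^h=QT_h/P+O(1).\qquad∎
$$

### 2.3 The schedule

The inputs start laid out on all $P$ processors. Move them to the layout on $Q$ processors, and move the output back at the end. Since $Q\le P<qQ$, each interval of one layout meets $O(1)$ intervals of the other. These moves therefore take $O(1)$ rounds and $O(n^2/P)=O(H)$ words.

Let $0\le h\le d-k$, to be chosen below. Put $\ell=d-k-h$ and $J=k+\ell$. Fix an integer $c$ with $(q/m)^c>m$. For Strassen's scheme, $c=3$ works. With $t=\min(\ell,\lfloor k/c\rfloor)$, take the top $J$ levels of the recursion in the order

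$$
\boxed{\ \mathsf D^{\ell-t}\ \mathsf B^{k-ct}\ (\mathsf D\,\mathsf B^c)^t\ }
$$

with all groups running in lockstep. There are $k$ B-steps, so whenever the recursion reaches depth $J$, each of the $Q$ processors owns one problem of height $h$. Solve these by Lemma 6.

Let $\delta_j$ be the number of D-steps among the first $j$ steps. Depth $j$ is visited $q^{\delta_j}$ times in sequence. Its groups have size $g_j=Q/q^{j-\delta_j}$. Put $\lambda_j=m^{d-j}/g_j$, so that $\lambda_0=n^2/Q$ and $\lambda_J=m^h$.

**Rounds.** By Lemmas 5 and 6, $L=O(\sum_{j\le J}q^{\delta_j})$. The initial D-steps and the final $t$ blocks contribute geometric sums, each $O(q^\ell)$. The middle part contributes $(k-ct)q^{\ell-t}$. If $t=\ell$, this is at most $k$. Otherwise $k-ct<c$, and it is $O(q^\ell)$. Therefore

$$
L=O\Big(\sum_{j\le J}q^{\delta_j}\Big)=O(q^\ell+k).\tag{1}
$$

**Words and operations.** The quantities $q^{\delta_j}\lambda_j=(q/m)^jn^2/Q$ grow geometrically to $q^\ell m^h$. Hence

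$$
W=O\Big(\sum_{j\le J}q^{\delta_j}(\lambda_j+1)\Big)=O(q^\ell m^h+k).\tag{2}
$$

The same sum bounds all arithmetic except the main term of Lemma 6. That term totals $q^\ell QT_h/P\le T/P$.

**Memory.** The memory used is $O(\sum_{j\le J}(\lambda_j+1))$. A D-step divides $\lambda_j$ by $m$, and a B-step multiplies it by $q/m>1$. Consider the three parts of the schedule.

- Along the initial D-steps, $\lambda_j$ decreases geometrically from $\lambda_0$.
- Each final block has bounded length and multiplies $\lambda_j$ by the constant $(q/m)^c/m>1$. These blocks contribute $O(\lambda_J)$.
- Along the middle part, $\lambda_j$ increases geometrically to a value at most $\lambda_J$.

Thus $\sum_j\lambda_j=O(\lambda_0+\lambda_J)$. Also, $\lambda_j<1$ forces $m^{d-j}<Q$, which holds for only $O(\log P)$ values of $j$. So the memory used is at most

$$
C_1(n^2/P+\log P+m^h),
$$

with $C_1$ independent of $h$.

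**Choice of $h$.** Set $C=2C_1$, and take the largest $h\in\{0,\dots,d-k\}$ with $C_1m^h\le M/2$. The hypothesis on $M$ ensures that such an $h$ exists and that the algorithm fits in memory.

If $h=d-k$, then $q^\ell=1$ and $m^h=n^2/Q^{2/\omega}=O(H)$. Otherwise $m^h=\Theta(M)$, and

$$
q^\ell=\frac{n^\omega}{Q\,(m^h)^{\omega/2}}=O(\Lambda).
$$

Finally, $k=O(\log P)=O(H)$, because $P\le n^2$ gives $H\ge P^{1-2/\omega}$. Substituting in (1) and (2) proves Theorem 1. ∎

## 3. The rank inequality: proof of Theorem 2

From now on $\omega=\log_27$. Put

$$
\theta=\omega/4,\qquad p=2\theta,\qquad\rho=1/\theta.
$$

Then $4^p=7$ and $p\rho=2$. Since $4^7<7^5$ and $7^7<4^{10}$, both $p$ and $\rho$ lie strictly between $7/5$ and $10/7$. In particular $2/3<\theta<1$.

### 3.1 The structure of Strassen's scheme

The table gives

$$
\begin{aligned}
u_1&=u_3+u_4=u_2-u_6=u_5-u_7,\\
v_1&=v_2+v_5=v_6-v_3=v_7-v_4,\\
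w_1&=w_6+w_7=w_4-w_2=w_3-w_5.
\end{aligned}
$$

These relations define three perfect matchings of $\{2,\dots,7\}$:

$$
\mathcal A=\{34,26,57\},\qquad\mathcal B=\{25,36,47\},\qquad\mathcal C=\{67,24,35\}.
$$

The union of any two is a 6-cycle. The three cycles are $(3,4,7,5,2,6)$, $(3,4,2,6,7,5)$ and $(2,5,3,6,7,4)$.

Choose one index from each pair of $\mathcal A$, and any fourth index. By the relations, the four chosen vectors $u_i$ span $u_1$, and hence all seven. The seven span a 4-dimensional space, so **the four chosen vectors form a basis**. The same holds for $v$ with $\mathcal B$, and for $w$ with $\mathcal C$.

For $x\in\mathbb R_{\ge0}^7$, define

$$
\tau_{\mathcal A}(x)=\max\Big(x_1,\ \max_{ij\in\mathcal A}\min(x_i,x_j)\Big),\qquad
\Phi_{\mathcal A}(x)=\tau_{\mathcal A}(x)+\sum_{ij\in\mathcal A}\max(x_i,x_j),
$$

and similarly for $\mathcal B$. Then $\Phi_{\mathcal A}(x)$ is the $x$-weight of a basis: take the heavier index of each pair, and then the heaviest remaining index.

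### 3.2 Two real inequalities

**Lemma 7.** Let $X_1,X_2,X_3\in[0,1]$. Put $U_j=X_j^\theta$, $s=\sum X_j$ and $\sigma=\sum U_j$. Then

$$
G:=1+\sum_jU_j^2+\frac{\sigma^2}{3}\le(1+s)^p.
$$

*Proof.* **Case $\sigma\le1$.** Here $s\le\sigma\le1$. We have $\sum U_j^2=\sum X_j^p\le s^p$. Concavity gives $\sigma\le3(s/3)^\theta$, so $\sigma^2/3\le3^{1-p}s^p$. Moreover

$$
3^{1-p}<3^{-2/5}<0.645<\sqrt7-2=2^p-2.
$$

Hence $G\le1+(2s)^p-s^p$. The function $z\mapsto(z+s)^p-z^p$ is nondecreasing and $s\le1$, so $(2s)^p-s^p\le(1+s)^p-1$.

**Case $1\le\sigma\le2$.** Here $\sigma^2\le3\sigma-2$, so $G\le\frac13+\sum(U_j^2+U_j)$. For $U\in[0,1]$,

$$
U^2+U=2U^{3/2}+(\sqrt U-U)^2\le2U^\rho+\tfrac1{16}.
$$

Since $U_j^\rho=X_j$, we get $G\le2s+\frac{25}{48}$. On the other hand,

$$
\min_{z\ge0}\,(z^{7/5}-2z)=-\tfrac47\left(\tfrac{10}7\right)^{5/2}>-\tfrac{10}7.
$$

Therefore $(1+s)^p\ge(1+s)^{7/5}>2s+\frac47>2s+\frac{25}{48}$.

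**Case $2\le\sigma\le3$.** Here $\sigma^2\le5\sigma-6$, which gives

$$
G\le7-\sum_j(1-U_j)\left(\tfrac83+U_j\right).
$$

The tangent to the convex function $(1+s)^p$ at $s=3$ gives

$$
(1+s)^p\ge7-\tfrac{7p}4\sum_j(1-U_j^\rho).
$$

We compare the two sums term by term. Let $U\in[0,1]$ and $\xi=(1+U)/2$. Since $2/5<\rho-1<1$, Jensen's inequality gives

$$
\tfrac{7p}4(1-U^\rho)=\tfrac72\int_U^1z^{\rho-1}\,dz\le\tfrac72(1-U)\,\xi^{\rho-1}\le\tfrac72(1-U)\,\xi^{2/5}.
$$

By the weighted AM–GM inequality,

$$
\tfrac83+U=\tfrac35\cdot\tfrac{25}9+\tfrac25\cdot5\xi\ge\left(5^8/3^6\right)^{1/5}\xi^{2/5}\ge\tfrac72\,\xi^{2/5},
$$

because $5^8/3^6>535>(7/2)^5$. This completes the comparison. ∎

**Lemma 8.** For all $x,y\in\mathbb R_{\ge0}^7$,

$$
\sum_{i=1}^7(x_iy_i)^\theta\le\big(\Phi_{\mathcal A}(x)\,\Phi_{\mathcal B}(y)\big)^\theta.
$$

*Proof.* We may assume $x,y\ne0$. Each $\Phi$ is continuous, homogeneous of degree one, and at least the largest coordinate. So the ratio of the left side to the right side attains a maximum $\Gamma$. Suppose $\Gamma>1$, and take a maximizer with $\Phi_{\mathcal A}(x)=\Phi_{\mathcal B}(y)=1$.

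*Step 1: no coordinate of $x$ exceeds $\tau_{\mathcal A}(x)$, and no coordinate of $y$ exceeds $\tau_{\mathcal B}(y)$.*

Suppose a largest coordinate $x_i$ exceeds $\tau_{\mathcal A}(x)$. Then $i\ne1$, and the $\mathcal A$-partner of $i$ has strictly smaller weight. A small change in $x_i$, of either sign, therefore changes $\Phi_{\mathcal A}(x)$ by exactly the same amount. The derivative of the ratio with respect to $x_i$ must vanish, so

$$
x_i^{\theta-1}y_i^\theta=\Gamma.\tag{3}
$$

As $\Phi_{\mathcal A}(x)$ is a sum of four coordinates, $x_i\ge1/4$. From (3) and $\theta>2/3$ we get $y_i^\theta>4^{\theta-1}>2^{-\theta}$, so $y_i>1/2$.

Since $1=\Phi_{\mathcal B}(y)\ge\tau_{\mathcal B}(y)+y_i$, it follows that $y_i>\tau_{\mathcal B}(y)$. We may therefore differentiate with respect to $y_i$ in the same way, obtaining $x_i^\theta y_i^{\theta-1}=\Gamma$. Multiplying by (3) gives

$$
(x_iy_i)^{2\theta-1}=\Gamma^2>1.
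$$

This is impossible, because $x_i,y_i\le1$. The claim for $y$ is symmetric.

*Step 2: using the 6-cycle.*

By Step 1 we can rescale $x$ and $y$ so that $\tau_{\mathcal A}(x)=\tau_{\mathcal B}(y)=1$ and all coordinates are at most 1. Let $X_1,X_2,X_3$ be the maxima of $x$ on the pairs of $\mathcal A$, and $Y_1,Y_2,Y_3$ those of $y$ on the pairs of $\mathcal B$. Then

$$
\Phi_{\mathcal A}(x)=1+\sum X_j,\qquad\Phi_{\mathcal B}(y)=1+\sum Y_j.
$$

Because $\mathcal A\cup\mathcal B$ is a 6-cycle, we can number the pairs so that the $j$th pair of $\mathcal A$ meets the $k$th pair of $\mathcal B$ in one point if $j\ne k$, and in none if $j=k$.

Put $U_j=X_j^\theta$ and $V_j=Y_j^\theta$. Let $\bar U,\bar V$ be their means, and let $U',V'\in\mathbb R^3$ be the vectors of deviations from the means. By Cauchy–Schwarz,

$$
\begin{aligned}
\sum_i(x_iy_i)^\theta&\le1+\sum_{j\ne k}U_jV_k=1+6\bar U\bar V-\langle U',V'\rangle\\
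&\le\big(1+6\bar U^2+\|U'\|^2\big)^{1/2}\big(1+6\bar V^2+\|V'\|^2\big)^{1/2}.
\end{aligned}
$$

Now $6\bar U^2+\|U'\|^2=\sum U_j^2+\frac13(\sum U_j)^2$, and likewise for $V$. By Lemma 7 the last product is at most $\Phi_{\mathcal A}(x)^\theta\,\Phi_{\mathcal B}(y)^\theta$. This contradicts $\Gamma>1$. ∎

### 3.3 Induction on the depth

Theorem 2 is trivial for $d=0$. For $d\ge1$, put

$$
S_i=\{I\in[7]^{d-1}:(i,I)\in S\},\qquad x_i=r_A(S_i),\qquad y_i=r_B(S_i).
$$

The span of $\{u_I:I\in S\}$ is

$$
\sum_{i=1}^7u_i\otimes\operatorname{span}\{u_I:I\in S_i\}.
$$

The summands indexed by any basis among the $u_i$ form a direct sum. Hence $r_A(S)\ge\Phi_{\mathcal A}(x)$, and similarly $r_B(S)\ge\Phi_{\mathcal B}(y)$. By induction and Lemma 8,

$$
|S|=\sum_i|S_i|\le\sum_i(x_iy_i)^\theta\le\big(r_A(S)\,r_B(S)\big)^\theta.
$$

We used only the basis property and the 6-cycle property of §3.1. So the proof applies to the other two pairs of ranks as well. ∎

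The ranks are unchanged by rescaling the products or changing coordinates in the three spaces. The theorem therefore also covers schemes equivalent to Strassen's, such as Winograd's variant.

## 4. Lower bounds: proof of Theorem 3

**Lemma 9.** If the operands of all products in $S$ are rational functions of $z$ words, then $z\ge2|S|^{2/\omega}$.

*Proof.* The field generated over $K$ by these words has transcendence degree at most $z$. It contains $r_A(S)+r_B(S)$ linearly independent linear forms in the entries of $A$ and $B$. Such forms are algebraically independent. By Theorem 2,

$$
z\ge r_A(S)+r_B(S)\ge2\sqrt{r_A(S)\,r_B(S)}\ge2|S|^{2/\omega}.\qquad∎
$$

Let $S_\pi$ be the set of products performed by processor $\pi$. Some processor $\pi^*$ has $|S_{\pi^*}|\ge n^\omega/P$. This gives the bound on $F$.

**Memory-dependent bounds.** We use the segment argument of [12, 13]. Suppose $\pi^*$ receives $z$ words. Split its history into at most $z/M+1$ segments, each containing at most $M$ received words.

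Everything it computes in a segment is a rational function of at most $2M$ words: those in memory at the start and those received. By Lemma 9, it performs at most $M^{\omega/2}$ distinct products per segment. Thus $z/M+1\ge\Lambda$. A message has at most $M$ words, so

$$
W\ge(\Lambda-1)M,\qquad L\ge\Lambda-1.\tag{4}
$$

**Memory-independent bounds.** Let $D_t(\pi)$ be the set of processors whose initial data can have influenced $\pi$ after $t$ rounds. We use the standard doubling argument. Each processor receives at most one message per round, so $|D_t(\pi)|\le2^t$. Each sends at most one, so any processor belongs to at most $2^t$ of the sets $D_t(\pi)$.

Let $\iota_\pi$ be the number of initial words of $\pi$, and let $z_\pi\le W$ be the number of words it receives. Two applications of Lemma 9 give

$$
\iota_\pi+z_\pi\ge2|S_\pi|^{2/\omega},\qquad
\sum_{\pi'\in D_L(\pi)}\iota_{\pi'}\ge2|S_\pi|^{2/\omega}.\tag{5}
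$$

Under the first balance condition, apply (5) to $\pi^*$, for which the right sides are at least $2H$. Under the second, sum (5) over all $\pi$ and use

$$
\sum_\pi|S_\pi|^{2/\omega}\ge\Big(\frac{\kappa n^\omega}{P}\Big)^{2/\omega-1}\sum_\pi|S_\pi|\ge\kappa^{2/\omega-1}PH.\tag{6}
$$

In both cases, with $\eta=2\kappa^{2/\omega-1}\le2$, we obtain

$$
W\ge\eta H-\kappa n^2/P,\qquad 2^L\cdot\kappa n^2/P\ge\eta H.
$$

Since $H=P^{1-2/\omega}\cdot n^2/P$, for $P\ge P_0(\kappa)$ these give

$$
W=\Omega(H),\qquad L\ge(1-2/\omega)\log_2P-O_\kappa(1)=\Omega(\log P).\tag{7}
$$

If $\Lambda\ge2$, then (4) and (7) prove the theorem. If $\Lambda<2$, then $\Lambda M=\Lambda^{1-2/\omega}H\le2H$, and (7) suffices. ∎

## 5. The leading constant: proof of Theorem 4

### Part (a)

Fix a processor $\pi$. Its initial and received words of type $A$ span all its left operands, so there are at least $r_A(S_\pi)$ of them. Likewise, it has at least $r_B(S_\pi)$ initial and received words of type $B$.

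We claim that the product-type words it sends, together with the output entries it delivers, number at least $r_C(S_\pi)$. This is the rank argument of [9].

First, the seven forms $u_iv_i$ are linearly independent. In a vanishing combination, the monomials

$$
A_{12}B_{21},\quad A_{21}B_{12},\quad A_{12}B_{22},\quad A_{22}B_{21},\quad A_{11}B_{12},\quad A_{21}B_{11}
$$

successively force the coefficients with $i=7,6,5,4,3,2$ to vanish, and then the remaining one vanishes too. Their tensor products $u_Iv_I$ are therefore independent. Consequently the linear part of the program that follows the multiplications computes the map

$$
(\mu_I)\longmapsto\sum_I\mu_Iw_I,
$$

even when the products are replaced by free variables $\mu_I$.

Set $\mu_I=0$ for $I\notin S_\pi$. The restricted map has rank $r_C(S_\pi)$. If all product-type words sent by $\pi$ vanish, then so do all product-type words on other processors. If the outputs delivered by $\pi$ also vanish, the whole output is zero. So the common kernel of these linear forms lies in the kernel of the restricted map, which proves the claim.

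Let $Z$ be the total number of words transmitted. There are $2n^2$ inputs and $n^2$ outputs, so summing the three counts over all processors gives

$$
Z+3n^2\ge\sum_\pi\big(r_A(S_\pi)+r_B(S_\pi)+r_C(S_\pi)\big).
$$

By Theorem 2, any two of the three ranks sum to at least $2|S_\pi|^{2/\omega}$. Hence all three sum to at least $3|S_\pi|^{2/\omega}$. Now (6) gives $Z+3n^2\ge3\kappa^{2/\omega-1}PH$. Some processor receives at least $Z/P$ words, which proves (a).

### Part (b)

We merge the last few B-steps into one direct exchange, of the kind used in BSP algorithms [2]. Here $H=4^{d-k}$. Put $a=\lfloor\log_7k\rfloor$ and $R=7^a\le k$.

First take $k-a$ B-steps. By Lemma 5, they cost $O(k)$ rounds and $O((4/7)^aH+k)$ words, including decoding. Each group of $R$ processors now holds a problem with $4^aH$ entries per matrix.

For each $y<H$, entries $4^ay,\dots,4^a(y+1)-1$ determine entry $y$ of all $R$ descendants $a$ levels down. Assign this enlarged gadget to the owner of its first input, processor $\lfloor yR/H\rfloor$.

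As in Lemma 5, each processor sends inputs for at most one gadget and lacks inputs for at most one. Completing the gadgets thus takes $O(R)$ rounds and $O(R^2)$ words. Each processor then evaluates at most $\lceil H/R\rceil$ gadgets, at $O(R)$ operations and memory each.

Next, deliver descendant $i$ to processor $i$ of the group. In round $j=1,\dots,R-1$, processor $\pi$ sends to processor $(\pi+j)\bmod R$ its part of that processor's two operands. Each message has at most $2\lceil H/R\rceil$ words.

Each processor solves its descendant locally, performing exactly $n^\omega/P$ products. The results return by the reverse pattern, in messages of at most $\lceil H/R\rceil$ words, and are decoded.

In total $L=O(k+R)=O(\log P)$, and

$$
W\le3H+O\big((4/7)^aH+k^2\big).
$$

As $P\to\infty$ we have $a\to\infty$, and $P\le n^2$ gives $H\ge(7/4)^k$. So $W\le(3+o(1))H$, which matches (a). The memory used is $O(H)$, and $F\le T_{d-k}+O(H)\le T/P+O(H)$. ∎

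## 6. Scope

Theorem 1 applies to every scheme, including those with smaller exponents than Strassen's. The matching lower bounds are proved only for Strassen's scheme and its equivalents, not for all matrix multiplication algorithms. The leading bandwidth constant is determined only in the setting of Theorem 4. I have not determined it for limited memory or general $P$, and I have not optimized the memory constants $C$ and $C'$.

## References

1. G. Ballard, J. Demmel, O. Holtz, B. Lipshitz, O. Schwartz. Communication-optimal parallel algorithm for Strassen's matrix multiplication. SPAA 2012.
2. W. McColl, A. Tiskin. Memory-efficient matrix multiplication in the BSP model. *Algorithmica*, 1999.
3. Y. Tang, W. Gao. Processor-aware cache-oblivious algorithms. ICPP 2021.
4. G. Ballard, J. Demmel, O. Holtz, O. Schwartz. Graph expansion and communication costs of fast matrix multiplication. SPAA 2011; *J. ACM*, 2012.
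5. G. Ballard, J. Demmel, O. Holtz, B. Lipshitz, O. Schwartz. Strong scaling of matrix multiplication algorithms and memory-independent communication lower bounds. SPAA 2012.
6. J. Scott, O. Holtz, O. Schwartz. Matrix multiplication I/O-complexity by path routing. SPAA 2015.
7. G. Bilardi, L. De Stefani. The I/O complexity of Strassen's matrix multiplication with recomputation. WADS 2017.
8. R. Nissim, O. Schwartz. Revisiting the I/O-complexity of fast matrix multiplication with recomputations. IPDPS 2019.
9. E. Solomonik, J. Demmel, T. Hoefler. Communication lower bounds of bilinear algorithms for symmetric tensor contractions. *SIAM J. Sci. Comput.*, 2021.
10. C. Ju, Y. Zhang, E. Solomonik. Communication lower bounds for nested bilinear algorithms via rank expansion of Kronecker products. *Found. Comput. Math.*, online 2023.
11. H. Al Daas, G. Ballard, L. Grigori, S. Kumar, K. Rouse. Tight memory-independent parallel matrix multiplication communication lower bounds. SPAA 2022.
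12. J.-W. Hong, H. T. Kung. I/O complexity: the red-blue pebble game. STOC 1981.
13. D. Irony, S. Toledo, A. Tiskin. Communication lower bounds for distributed-memory matrix multiplication. *J. Parallel Distrib. Comput.*, 2004.
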